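\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[Optimal stability for critical points of the HLS inequality]{Optimal Stability for Critical Points of the Hardy--Littlewood--Sobolev Inequality and a Dimension-Free Struwe Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known global stability estimates for critical points of the Sobolev and Hardy--Littlewood--Sobolev (HLS) inequalities rest on compactness, and give no information on their constants. We prove that below the energy of two bubbles the best constant has the exact order $s/n$, uniformly in the dimension $n$ and the order $s$ as long as $2s/n$ stays away from $1$. The result is new also for $s=1$. It implies the optimal stability of the Sobolev inequality due to Dolbeault, Esteban, Figalli, Frank and Loss and to Chen, Lu and Tang. At arbitrary energy we prove a quantitative Struwe decomposition with constants independent of $n$ and $s$, and we show that the best exponent in such an estimate is $1/2$. All constants are effective. As an application we obtain dimension-free stability for critical points of the Gaussian logarithmic Sobolev inequality.
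\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
Let $0<s<n/2$ and put
$$q=\frac{2n}{n-2s},\qquad r=\frac{2n}{n+2s},\qquad p=q-1,\qquad \rho=r-1=\frac1p .$$
Lieb \cite{Lieb} found the best constant $S=\frac{\Gamma(n/2+s)}{\Gamma(n/2-s)}|\Sn|^{2s/n}$ in the HLS inequality and in the Sobolev inequality dual to it,
\begin{equation}\label{ineq}
S\|(-\Delta)^{-s/2}f\|_{L^2(\R^n)}^2\le\|f\|_{L^r(\R^n)}^2,\qquad S\|g\|_{L^q(\R^n)}^2\le\|g\|^2_{\dot H^s(\R^n)}.
\end{equation}
The corresponding Euler--Lagrange equations are
$$(-\Delta)^{-s}f=|f|^{\rho-1}f,\qquad (-\Delta)^sg=|g|^{p-1}g .$$
By the work of Chen, Li and Ou \cite{CLO} and Li \cite{Li}, their positive solutions are $f=U^p$ and $g=U$, where $U$ is a \emph{bubble}:
$$U(x)=\Big(\frac{\Gamma(n/2+s)}{\Gamma(n/2-s)}\Big)^{\frac{n-2s}{4s}}\Big(\frac{2t}{1+t^2|x-x_0|^2}\Big)^{\frac{n-2s}2},\qquad t>0,\ x_0\in\R^n .$$
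Each bubble has energy $\|U\|_{\dot H^s}^2=\int U^q=S^{n/2s}$. We denote by $\mathcal M_s$ the set of all functions $\pm U$ and by $\mathcal M_{HLS}$ the set of all $\pm U^p$.

\subsection{Stability for the Sobolev inequality and its critical points}
Answering a question of Brezis and Lieb \cite{BrLi}, Bianchi and Egnell \cite{BiEg} showed for $s=1$ that the deficit in the Sobolev inequality controls the squared distance to the extremals. Chen, Frank and Weth \cite{CFW} treated every $s$, and Carlen \cite{Ca} transferred the result to the HLS inequality. The size of the constant was determined much later, by Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL} for $s=1$ and by Chen, Lu and Tang \cite{CLT1,CLT2,CLT3} in general. See \cite{LW,ZZ} for recent results of this kind for other inequalities.

\vskip0.3cm
\textbf{Theorem A.} \textit{For every $s>0$ there is $\beta_s>0$, comparable to $s$ as $s\to0$, such that for all $n>2s$ and $g\in\dot H^s(\R^n)$,}
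$$\|g\|_{\dot H^s}^2-S\|g\|_{L^q}^2\ge\frac{\beta_s}{n}\inf_{t\in\R,\ h\in\mathcal M_s}\|g-th\|_{\dot H^s}^2 .$$
\vskip0.3cm

The theory for critical points begins with Struwe \cite{Str} and G\'erard \cite{Ge}: a bounded nonnegative Palais--Smale sequence approaches a sum of bubbles. For $s=1$ this was quantified by Ciraolo, Figalli and Maggi \cite{CFM}, Figalli and Glaudo \cite{FG}, and Deng, Sun and Wei \cite{DSW}. Other orders are due to Aryan \cite{Ar}, De Nitti and K\"onig \cite{NK}, and Chen, Kim and Wei \cite{CKW}. We quote \cite[Theorem 1.1]{CKW}.

\vskip0.3cm
\textbf{Theorem B.} \textit{Let $g$ be sufficiently close in $\dot H^s(\R^n)$ to a sum of $\nu$ sufficiently weakly interacting bubbles, and let $\Gamma=\|(-\Delta)^sg-|g|^{p-1}g\|_{\dot H^{-s}}$. Up to a factor $C(n,s,\nu)$, the distance from $g$ to the sums of $\nu$ bubbles is at most $\Gamma$ if $\nu=1$ or $n<6s$, at most $\Gamma|\log\Gamma|^{1/2}$ if $n=6s$, and at most $\Gamma^{p/2}$ if $n>6s$. For $\nu\ge2$ these rates are sharp.}
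\vskip0.3cm

\subsection{Critical points of the Hardy--Littlewood--Sobolev inequality and the main results}
For $f\in L^r(\R^n)$ let $m(f)=S^{-n/2s}\int|f|^r$ be the energy of $f$ measured in bubbles. Our starting point is the following theorem of Chen, Lu and Tang \cite{CLT4}.

\vskip0.3cm
\textbf{Theorem C.} \textit{There is $C_{n,s}>0$ such that, whenever $\frac12\le m(f)\le\frac32$,}
$$\big\||f|^{\rho-1}f-(-\Delta)^{-s}f\big\|_{L^q}\ge C_{n,s}\inf_{h\in\mathcal M_{HLS}}\|f-h\|_{L^r}.$$
\vskip0.3cm

The question of explicit constants for critical points was raised in \cite{NK}. For fixed $n$ and $s$, explicit constants are known in the limit along Palais--Smale sequences \cite{NK,CLT4}. The global constants come from arguments by contradiction, and to our knowledge no lower bound for them is known in any case. The rearrangement flows behind Theorem A do not help here, because they decrease the deficit but do not control the error in the equation. Our first result is the analogue of Theorem A for critical points.

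\begin{theorem}\label{one}
Let $\kappa,\eta\in(0,1)$. There is $c=c(\kappa,\eta)>0$ such that for all $n\ge1$, all $0<s\le\kappa n/2$ and all $f\in L^r(\R^n)$ with $\eta\le m(f)\le2-\eta$,
$$S\,\big\||f|^{\rho-1}f-(-\Delta)^{-s}f\big\|_{L^q(\R^n)}\ge c\,\frac sn\inf_{h\in\mathcal M_{HLS}}\|f-h\|_{L^r(\R^n)}.$$
\end{theorem}

\begin{remark}
The order $s/n$ is optimal: for $f=tU^p$ the left side divided by the distance tends to $4s/(n+2s)$ as $t\to1$. Every fixed $s$ is covered in all dimensions $n>2s$ by a single $\kappa<1$, and for $n\ge4s$ the constant depends only on $\eta$. We do not determine the behaviour of $c$ as $\kappa\to1$.
\end{remark}

At higher energies the same normalization is the right one. Define
$$\delta(f)=\frac n{2s}\,S^{-\frac{n-2s}{4s}}\big\||f|^{\rho-1}f-(-\Delta)^{-s}f\big\|_{L^q(\R^n)} .$$
The next theorem applies in particular to all nonnegative functions.

\begin{theorem}\label{many}
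Let $\kappa\in(0,1)$ and $M\ge1$. There is $C=C(\kappa,M)$ with the following property. If $n\ge1$, $0<s\le\kappa n/2$, $m(f)\le M$ and $m(f_-)\le\frac12$, then there are $\nu\ge0$ and bubbles $U_1,\dots,U_\nu$ such that
\begin{gather*}
S^{-\frac{n+2s}{4s}}\Big\|f-\sum_{i=1}^\nu U_i^p\Big\|_{L^r(\R^n)}+|m(f)-\nu|\le C\delta(f)^{1/2},\\
S^{-\frac n{2s}}\sum_{i\ne j}\int_{\R^n}U_i^pU_j\le C\delta(f).
\end{gather*}
\end{theorem}

The duality of \cite{CLT4} carries both theorems over to the Sobolev inequality.

\begin{theorem}\label{sob}
Let $0<s\le\kappa n/2$, $g\in\dot H^s(\R^n)$ and $\Gamma=\|(-\Delta)^sg-|g|^{p-1}g\|_{\dot H^{-s}}$.

{\rm(i)} If $\eta\le S^{-n/2s}\|g\|^2_{\dot H^s}\le2-\eta$, then
$$\Gamma\ge c(\kappa,\eta)\,\frac sn\inf_{h\in\mathcal M_s}\|g-h\|_{\dot H^s}.$$

{\rm(ii)} If $\|g\|_{\dot H^s}^2\le MS^{n/2s}$ and $\int g_-^q\le\frac12S^{n/2s}$, then there are $\nu\ge0$ and bubbles $U_1,\dots,U_\nu$ with
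$$S^{-\frac n{4s}}\Big\|g-\sum_{i=1}^\nu U_i\Big\|_{\dot H^s}\le C(\kappa,M)\Big(\frac ns\,S^{-\frac n{4s}}\,\Gamma\Big)^{1/2}.$$
\end{theorem}

\begin{remark}
No exponent larger than $1/2$ is possible in Theorem \ref{sob}{\rm(ii)}, and hence in Theorem \ref{many}, because the sharp exponent $p/2$ of Theorem B tends to $1/2$ as $s/n\to0$. Theorem \ref{sob}{\rm(i)} implies Theorem A; see Remark \ref{ekeland}.
\end{remark}

Letting $n\to\infty$ gives a result for the logarithmic Sobolev inequality \cite{Gr}. Its critical points were studied in fixed dimension, and in different norms, by Wei and Wu \cite{WW}.

\begin{corollary}\label{gauss}
Let $\mu$ be the standard Gaussian measure on $\R^d$. If $u\in C_c^\infty(\R^d)$ and $\eta\le\int u^2d\mu\le2-\eta$, then
$$\big\|-\Delta u+x\cdot\nabla u-u\log|u|\big\|_{L^2(\mu)}\ge c(\eta)\inf_{a\in\R^d,\ \pm}\big\|u\pm e^{a\cdot x-|a|^2}\big\|_{L^2(\mu)},$$
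with $c(\eta)>0$ independent of $d$.
\end{corollary}

We now describe the proof. The main task is to exclude almost solutions far from all sums of bubbles, uniformly in $n$ and $s$. On the sphere, an almost solution $f\ge0$ defines an operator $\T_f$ which is almost Markov. If $\T_f$ has no spectral gap of size $s/n$, a Cheeger type argument splits $f$ into two almost solutions, and we use induction on the energy.

If there is a gap, we centre $f$ and show that it is nearly constant. In high dimension this takes two steps. First we apply the HLS inequality to random exponential tilts of $f$, and find that $f$ lives on spherical harmonics of degree $o(n)$. This is a finite version of the second variation argument of Frank and Lieb \cite{FL}, and the tilts are suggested by Eldan's stochastic localization \cite{El}. At such degrees the components of the gradient yield almost invariant functions for $\T_f$, so the gap forces them to be small. In Gauss space this second step corresponds to the computation of Bakry and \'Emery \cite{BE}, combined with a Poincar\'e inequality as in Fathi, Indrei and Ledoux \cite{FIL}. In bounded dimension we use a quantitative form of the moving spheres of \cite{CLO,Li}. As in \cite{FG,DSW}, the interactions are finally estimated by projecting the equation onto the kernel of the linearized operator. We use neither a profile decomposition nor the classification of solutions, and all constants could be computed from the proof.

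Section 2 contains the Struwe type decomposition with a modulus independent of $n$ and $s$. Section 3 contains the local estimates and the proofs of the results above. Three auxiliary lemmas are proved in Section 4.

\section{Struwe type decomposition uniformly in the dimension and the order}

Put $\alpha=2s/n\le\kappa$, $\gamma=n/2-s$ and $\beta=n/2+s$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $\kappa,\eta,M$, and $\asymp$ means comparable up to such constants. In particular $p-1\asymp1-\rho\asymp\alpha$. For $t<0$, the powers $t^p$ and $t^\rho$ carry the sign of $t$.

We divide $g$ by the standard bubble $U$, divide $f$ by $U^p$, and pass to $\Sn$ by stereographic projection. Integrals, $\|\cdot\|_a$ and $\la\cdot,\cdot\ra$ now refer to the uniform \emph{probability} measure. The operator $(-\Delta)^{-s}$ becomes the operator $K$ with kernel $K(\xi,\xi')=k_{n,s}|\xi-\xi'|^{-2\gamma}$ and $K1=1$. Let $\Pi_k$ be the projection onto spherical harmonics of degree $k$, and let $E_k=k(k+n-1)$. By the Funk--Hecke formula, $K=\sum\lambda_k\Pi_k$ with
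\begin{equation}\label{eig}
\lambda_k=\prod_{j=0}^{k-1}\frac{\gamma+j}{\beta+j},\qquad \alpha\sum_{j=0}^{k-1}\frac n{n/2+j}\le\log\frac1{\lambda_k}\le k\log p .
\end{equation}
Let $H$ be the Hilbert space with norm $\|w\|_H^2=\la w,K^{-1}w\ra$. Then \eqref{ineq} reads $\|w\|_q\le\|w\|_H$ and $\|Kf\|_H\le\|f\|_r$, and
$$m(f)=\int|f|^r,\qquad\delta(f)=\alpha^{-1}\|R\|_q,\quad\text{where }R=f^\rho-Kf .$$
The bubbles are
\begin{equation}\label{bubble}
U=(\cosh T-\xi_\omega\sinh T)^{-\gamma},\qquad T\ge0,\quad\omega\in\Sn,\quad\xi_\omega=\xi\cdot\omega .
\end{equation}
We write $Q_{ij}=\int U_i^pU_j=\la U_i,U_j\ra_H$. A conformal map $\Phi$ acts by $f\mapsto J_\Phi^{1/r}f\circ\Phi$ and $w\mapsto J_\Phi^{1/q}w\circ\Phi$, and preserves $m$, $\delta$ and $\|\cdot\|_H$. The aim of this section is the following lemma.

\begin{lemma}\label{struwe}
For every $\ep>0$ there is $\delta=\delta(\kappa,M,\ep)>0$ such that if $f\ge0$, $m(f)\le M$ and $\delta(f)\le\delta$, then there are $\nu\ge0$ and bubbles $U_1,\dots,U_\nu$ with
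$$\Big\|f-\sum U_i^p\Big\|_r\le\ep,\qquad|m(f)-\nu|\le\ep,\qquad\sum_{i\ne j}Q_{ij}\le\ep .$$
\end{lemma}

For $f,g\ge0$ we write $F=f^r$ and $G=g^r$. Since $1/r=(1-\alpha)/2+\alpha$, the inequalities of HLS, H\"older and Young give
\begin{equation}\label{nash}\begin{split}
\la\psi f,K(\psi f)\ra&\le\|\psi\|_{L^2(F)}^{2-2\alpha}\|\psi\|_{L^1(F)}^{2\alpha}\\
&\le\rho e^{-2\alpha}\|\psi\|_{L^2(F)}^2+C\alpha\|\psi\|_{L^1(F)}^2 .
\end{split}\end{equation}
For $f$ of any sign, testing $R$ with $h=f_+$ or $h=f_-$ as in \cite{CLT4} gives
\begin{equation}\label{test}
m(h)\le\la h,Kh\ra+\alpha\delta(f)\|h\|_r .
\end{equation}
As $\la h,Kh\ra\le m(h)^{1+\alpha}$, the condition $m(h)\le1-\eta$ implies $m(h)^{1/q}\le C\delta(f)$. Thus
\begin{equation}\label{small}
m(h)\le1-\eta\quad\Longrightarrow\quad m(h)^{1/2}+\|h\|_r\le C\delta(f).
\end{equation}

We first replace an almost solution by a better one.

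\begin{lemma}\label{reg}
Let $m(f)\le M$.

{\rm(a)} If $m(f_-)\le1-\eta$ and $\delta(f)\le c$, there is $g\ge0$ with $\|g-f\|_r+\delta(g)\le C\delta(f)$.

{\rm(b)} If $f\ge0$ and $\delta(f)<\delta\le c$, there is a bounded $g\ge0$ with $\|g-f\|_r+\delta(g)\le C\delta$ and $g^\rho\le e^{C\alpha\delta}Kg$.
\end{lemma}

\begin{proof}
(a) Let $\theta=\rho e^{-\alpha}(M+1)^{-\alpha}$, so that $1-\theta\le C\alpha$, and put
$$\mathcal J(g)=\frac{m(g)-m(f)}r-\la f^\rho,g-f\ra-\frac\theta2\la g-f,K(g-f)\ra .$$
By H\"older's inequality $\int|g|^{\rho-1}h^2\ge m(g)^{-\alpha}\|h\|_r^2$. Hence on the ball $\{m(g)\le M+1\}$ the functional $\mathcal J$ is convex and $\mathcal J(g)\ge c\alpha\|g-f\|_r^2$. Let $g$ minimize $\mathcal J$ among the nonnegative functions in this ball. By \eqref{test} and \eqref{small},
$$\mathcal J(g)\le\mathcal J(f_+)=\frac{m(f_-)}q-\frac\theta2\la f_-,Kf_-\ra\le C\alpha\delta(f)^2 .$$
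So $\|g-f\|_r\le C\delta(f)$, and $g$ is interior to the ball. Its Euler--Lagrange equation is
$$g^\rho=\big(f^\rho+\theta K(g-f)\big)_+=\big(Kg+R-(1-\theta)K(g-f)\big)_+ .$$
Since $Kg\ge0$, we get $|g^\rho-Kg|\le|R|+C\alpha|K(g-f)|$, which proves (a).

(b) Truncating at a large height, we may assume that $f$ is bounded. Let $\ep=A\delta\le1$, with $A$ to be chosen. Define a decreasing sequence by $g_0=f$ and $g_{j+1}=\min\{f,(e^{\alpha\ep}Kg_j)^p\}$, and write $g_j=(1-\psi_j)f$. Using $(1-\psi)^\rho\le1-\rho\psi$, we find that on $\{\psi_{j+1}>0\}$
$$(1-e^{-\alpha\ep})f^\rho+\rho e^{-\alpha}\psi_{j+1}f^\rho\le K(\psi_jf)+R .$$
Integrate this over $\{\psi_{j+1}>0\}$, once against $f$ and once against $\psi_{j+1}f$. By $\psi_j\le\psi_{j+1}$ and \eqref{nash},
\begin{gather*}
\|\psi_{j+1}\|_{L^1(F)}\le C\big(\|\psi_j\|_{L^2(F)}+\delta\big),\\
\|\psi_{j+1}\|_{L^2(F)}^2+\ep\|\psi_{j+1}\|_{L^1(F)}\le C_1\|\psi_{j+1}\|_{L^1(F)}^2+C_1\delta^2,
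\end{gather*}
with constants independent of $A$. If $\|\psi_j\|^2_{L^2(F)}\le C_1\delta^2$, the first line gives $\|\psi_{j+1}\|_{L^1(F)}\le C_2\delta$. With $A=C_1C_2$, the second line then gives $\|\psi_{j+1}\|^2_{L^2(F)}\le C_1\delta^2$. By induction, $g=\lim g_j$ satisfies $\|g-f\|_r\le C\delta$. Finally $g^\rho=\min\{f^\rho,e^{\alpha\ep}Kg\}$, so $-|R|\le g^\rho-Kg\le(e^{\alpha\ep}-1)Kg$.
\end{proof}

For $0\le g\in L^r$ consider the operator $\T_g\chi=g^{-\rho}K(g\chi)$ on $L^2(G)$. It is unitarily equivalent to $V^{1/2}KV^{1/2}$ on $L^2(\{g>0\})$, where $V=g^{1-\rho}$. Hence it is nonnegative, has norm at most $\|V\|_{1/\alpha}=m(g)^\alpha$, and is compact, as one sees by truncating $V$. Let $\mu_2(g)$ be its second eigenvalue, and put
\begin{align*}
\E_g(\chi,\phi)&=\frac12\iint K(\xi,\xi')g(\xi)g(\xi')\big(\chi(\xi)-\chi(\xi')\big)\big(\phi(\xi)-\phi(\xi')\big)\\
&=\int\chi\phi\,gKg-\la\chi g,K(\phi g)\ra,\qquad\qquad\E_g(\chi)=\E_g(\chi,\chi).
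\end{align*}
The next two lemmas describe what happens with and without a spectral gap.

\begin{lemma}\label{gap}
Let $0<\tau\le1$, $g\ge0$, $\frac14\le m(g)\le M$, $\mu_2(g)\le1-\tau\alpha$ and $\delta(g)\le c\tau^2$. Then for $\chi\in L^2(G)$ and $w\in H$,
\begin{align}
\la\chi g,K(\chi g)\ra&\le\Big(1-\frac{\tau\alpha}2\Big)\int G\chi^2+C\alpha\Big(\int G\chi\Big)^2,\label{gap1}\\
\int g^{1-\rho}w^2&\le\Big(1-\frac{\tau\alpha}2\Big)\|w\|_H^2+C\alpha\la g,w\ra^2.\label{gap2}
\end{align}
\end{lemma}

\begin{proof}
By H\"older's inequality $\|\T_g1-1\|_{L^2(G)}\le C\alpha\delta(g)$. So the normalized constant function is within $C\delta(g)/\tau$ of a first unit eigenvector $\phi_1$. As $\T_g\le1-\tau\alpha+C\alpha\,\phi_1\otimes\phi_1$, we obtain \eqref{gap1}. Next, $\T_g=B^*B$, where $B\chi=K(g\chi)$ maps $L^2(G)$ to $H$, and $BB^*w=K(g^{1-\rho}w)$. The same argument applied to $BB^*$ and its approximate eigenvector $B1=Kg$ gives \eqref{gap2}.
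\end{proof}

\begin{lemma}\label{split}
Let $g\ge0$, $m(g)\le M$, $\delta(g)\le\tau\le c$ and $\mu_2(g)>1-\tau\alpha$. Then $g=g_1+g_2$ with $g_i\ge0$ and
$$m(g_i)\ge\tfrac12,\qquad\delta(g_i)\le C\tau^c,\qquad0\le m(g)-m(g_1)-m(g_2)\le C\tau^c .$$
\end{lemma}

\begin{proof}
The kernel of $\T_g$ is positive, so a second eigenfunction changes sign. Let $\chi_\pm$ be its positive and negative parts, each normalized in $L^2(G)$. Then $\T_g\chi_\pm\ge\mu_2(g)\chi_\pm$, and the first line of \eqref{nash} gives $\int G\chi_\pm\ge1-\tau$. Put $\phi=\min\{1,(\tau^{-1/2}\chi_+-j)_+\}$, where the integer $j\ge0$ satisfies $(j+1)\sqrt\tau\le1/(20M)$. We can choose $j$ so that $\int_{\{0<\phi<1\}}G\le C\sqrt\tau$. By the Cauchy--Schwarz inequality, $\{\phi=1\}$ and $\{\phi=0\}$ both have $G$-measure at least $3/4$. Moreover
$$\sqrt\tau\,\E_g(\phi)\le\E_g(\chi_+,\phi)\le\int G\phi\chi_+\big(\T_g1-\mu_2(g)\big)\le C\alpha\tau .$$

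Set $\phi=0$ where $g=0$. The operator $P\chi=K(g\chi)/Kg$ is Markov, and symmetric for the measure $gKg$. Let $\psi=\alpha\sum_{l\ge0}(1-\alpha)^lP^l\phi$. Then $0\le\psi\le1$ and $\psi-P\psi=\frac\alpha{1-\alpha}(\phi-\psi)$. The spectral theorem gives $\int(\phi-\psi)^2gKg\le\E_g(\phi)/\alpha$. Since $\|G-gKg\|_1\le C\tau$, it follows that $\int G(\phi-\psi)^2\le C\sqrt\tau$.

Take $g_1=\psi g$ and $g_2=(1-\psi)g$. The statements about the energies follow from the bounds just proved. For $0\le t\le1$ we have $t^\rho-t\le C\alpha(t(1-t))^{\rho/2}$. Therefore
$$|g_i^\rho-Kg_i|\le|g^\rho-Kg|+C\alpha g^\rho\Big((\psi(1-\psi))^{\rho/2}+|\phi-\psi|\Big),$$
and the $L^q$ norm of the right side is at most $C\alpha\tau^c$.
\end{proof}

We call $f\ge0$ \emph{$\tau$-connected} if $\mu_2(g)\le1-\tau\alpha$ for every $g\ge0$ with $\|g-f\|_r\le\tau$ and $\delta(g)\le\tau$. This property is conformally invariant. For $0<\delta\le1$ we call $f\ge0$ \emph{$\delta$-regular} if it is bounded and
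$$\tfrac12\le m(f)\le M,\qquad\delta(f)\le\delta,\qquad f^\rho\le e^{\alpha\delta}Kf,\qquad\int F\xi=0 .$$
If $f$ has both properties and $\delta\le c\tau^2$, then \eqref{gap1} and $fKf\ge e^{-\alpha\delta}F$ give the Poincar\'e inequality
\begin{equation}\label{poinc}
\E_f(\chi)\ge\frac{\tau\alpha}4\min_{t\in\R}\int F(\chi-t)^2 .
\end{equation}

For a $\delta$-regular $f$, let $L$ be the least number $L\ge1$ such that
$$\int F^{1+1/L}\le3m(f).$$
The next lemma shows that $L$ is both the typical size of $\log F$ and the typical degree of the spherical harmonics in $Kf$.

\begin{lemma}\label{level}
Let $f$ be $\delta$-regular.

{\rm(a)} $\|F\|_{1+2t}\le C\max\{1,\|F\|_{1+t}\}^C$ for all $t>0$. If $L>1$, then $\int_{\{F>2^L\}}F\ge c$.

{\rm(b)} $\|\Pi_{>k}Kf\|_H\le CL/k$ for $1\le k\le n$.

{\rm(c)} There is $c_1>0$ such that $\delta\le c_1$ and $\|\Pi_{>k}Kf\|_H\le c_1$ imply $L\le C(1+k)$.
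\end{lemma}

\begin{proof}
(a) By Lemma \ref{hyper} and $f^\rho\le e^\alpha Kf$,
$$\|F\|_{1+(1+\alpha/60)t}\le e^{q\alpha}\|F\|_{1+t}^p .$$
At most $C/\alpha$ iterations give the first claim. In particular $\int F^{1+2/L}\le C$. If $L>1$, then $\int F^{1+1/L}=3m(f)$. With $\Omega=\{F>2^L\}$ we get $m(f)\le\int_\Omega F^{1+1/L}\le C(\int_\Omega F)^{1/2}$.

(b) Since $\sqrt\lambda/(1-\lambda)\le1/\log(1/\lambda)$ for $0<\lambda<1$,
\begin{equation}\label{tail}
\|\Pi_{>k}Kf\|_H\le\frac{\|f-Kf\|_2}{\log(1/\lambda_k)}\le\frac{C\alpha\,(1+\|f\log_+f\|_2)}{\log(1/\lambda_k)} .
\end{equation}
Here we used $f-Kf=f-f^\rho+R$ and $|f-f^\rho|\le C\alpha(1+f\log_+f)$. For $k\le n$, \eqref{eig} gives $\lambda_k\le e^{-\alpha k/2}$. Note that $f^2=F^{1+\alpha}$. If $\alpha L\le1/2$, then $\|f\log_+f\|_2\le CL$, and \eqref{tail} proves (b). If $\alpha L>1/2$, let $f'=f\mathbf 1_{\{F\le e^{k/4}\}}$. Then
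$$\|\Pi_{>k}Kf'\|_H^2\le\lambda_k\|f'\|_2^2\le Me^{-k/(8L)},\qquad\|f-f'\|_r^r\le3Me^{-k/(4L)},$$
and (b) follows again.

(c) Assume $L>1$ and let $z=\Pi_{\le k}Kf$. By Lemma \ref{hyper} and \eqref{eig}, $\|z\|_{4q}\le\|K^{-j_0}z\|_2\le C^{k+1}$. As $|\Omega|\le M2^{-L}$, part (a) gives
$$c\le\|f^\rho\|_{L^q(\Omega)}\le2c_1+C^{k+1}(M2^{-L})^{3/(4q)} .$$
This proves (c) if $c_1$ is small.
\end{proof}

We come to the central step.

\begin{lemma}\label{large}
For all $\tau,\ep'>0$ there are $n_0$ and $\delta>0$, depending only on $\kappa,M,\tau,\ep'$, such that for $n\ge n_0$ every $\delta$-regular, $\tau$-connected $f$ satisfies $\|\Pi_{>0}Kf\|_H\le\ep'$.
\end{lemma}

\begin{proof}
In this proof constants may depend on $\tau$. Let $v=Kf$ and let $\pi$ be the probability measure $F/m(f)$.

\emph{Step 1: $L\le Cn/\log n$.} By Lemma \ref{harm},
\begin{equation}\label{theta}\begin{gathered}
\sum_i\la\xi_if,K(\xi_if)\ra=\big(\rho+(1-\rho)\Theta\big)\la f,Kf\ra,\\
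\Theta=\sum_k\frac{E_k}{E_k+\beta(\gamma-1)}\,\frac{\|\Pi_kv\|_H^2}{\|v\|_H^2}\ge0 .
\end{gathered}\end{equation}
In particular $\sum_i\E_f(\xi_i)\le(1-\rho)\la f,Kf\ra\le C\alpha$. For a unit vector $\omega$ and $t>0$, the function $(1-2t(x\cdot\omega)^2)e^{-t|x|^2}=-\frac1{2t}\partial_\omega^2e^{-t|x|^2}$ is positive definite on $\R^{n+1}$. Test it with the measure $f\,d\xi$ and integrate against $t^{\gamma-2}dt$. The result is
$$2(\gamma-1)\,\E_f(\xi_\omega)\le\sum_i\E_f(\xi_i).$$
Now \eqref{poinc} gives $\int\xi_\omega^2\,d\pi\le C/n$ for every $\omega$. Since $\pi$ is centred, for $t=\log n$ we obtain
$$\iint e^{t\xi\cdot\xi'}d\pi\,d\pi\le1+e^t\iint(\xi\cdot\xi')^2d\pi\,d\pi\le C .$$

Let $Z$ be a standard Gaussian vector in $\R^{n+1}$. Put $\varphi(\xi)=\exp(\sqrt t\,Z\cdot\xi-t/2)$, $h=f\varphi^{1/r}$ and $X=\int\varphi\,d\pi$. Then $\mathbb EX=1$ and $\mathbb EX^2=\iint e^{t\xi\cdot\xi'}d\pi\,d\pi\le C$. The HLS inequality gives
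$$\mathbb E\la h,Kh\ra\le m(f)^{1+\alpha}\,\mathbb EX^{1+\alpha}\le m(f)^{1+\alpha}(\mathbb EX^2)^\alpha\le C^\alpha m(f).$$
On the other hand $\mathbb E[\varphi(\xi)^{1/r}\varphi(\xi')^{1/r}]=\exp(t(\xi\cdot\xi'-\rho)/r^2)$. By Jensen's inequality and \eqref{theta},
$$\mathbb E\la h,Kh\ra\ge\la f,Kf\ra\,e^{t(1-\rho)\Theta/r^2}\ge e^{-\alpha}m(f)\,e^{c\alpha t\Theta}.$$
Hence $\Theta\le C/\log n$. For $1\le k\le n$ this implies $\|\Pi_{>k}v\|_H^2\le Cn/(k\log n)$, and Lemma \ref{level}(c) completes the step.

\emph{Step 2: smoothing.} Fix a small $\ep>0$; constants below do not depend on it. Let $\delta\le\ep$ and $k=\lceil L/\ep\rceil$. By Step 1 we can choose $n_0$ so that $k\le\ep n$. Put $z=\Pi_{\le k}v$. Then $\|v-z\|_H\le C\ep$ by Lemma \ref{level}(b).

Let $\theta=\rho e^{-\alpha}(M+1)^{1-p}$. The map $\mathcal A(w)=\theta Kw_+^p+(1-\theta)z$ has Lipschitz constant $e^{-\alpha}$ on $\{\|w\|_H\le M+1\}$. Also $\|\mathcal A(v)-v\|_H\le C\alpha\ep$, because $\|f-v^p\|_r\le C\alpha\delta$ and $1-\theta\le C\alpha$. So $\mathcal A$ has a fixed point $w$ with $\|w-v\|_H\le C\ep$. The function $g=w_+^p$ satisfies
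\begin{equation}\label{fix}
Kg=w+\frac{1-\theta}\theta(w-z).
\end{equation}
As $|w_+-Kg|\le|w-Kg|$, we get $\delta(g)+\|g-f\|_r\le C\ep$. Since $f$ is $\tau$-connected, \eqref{gap2} holds for $g$.

For any rotation $O$, the contraction property gives $\|w\circ O-w\|_H\le C\|z\circ O-z\|_H$. Thus the rotational derivatives of $w$ belong to $H$, that is,
$$I:=\sum_jE_j\|\Pi_jw\|_H^2<\infty .$$

\emph{Step 3: the gradient as a test function.} Let $\nabla_iw$, $1\le i\le n+1$, be the components of the spherical gradient, and let $V=g^{1-\rho}$. By Lemma \ref{harm},
$$D:=\sum_i\|\nabla_iw\|_H^2=\sum_{j\ge1}b_jE_j\|\Pi_jw\|_H^2,\qquad\rho\le b_j\le\min\Big\{1,\rho+\frac{C\alpha j}n\Big\}.$$
In particular $\nabla w\in L^q$ and $\nabla g=pV\nabla w\in L^r$. So \eqref{fix} gives
$$\int V|\nabla w|^2=\rho\int\nabla g\cdot\nabla w=\rho\sum_jE_j\Big\la\Pi_jw+\frac{1-\theta}\theta\Pi_j(w-z),\Pi_jw\Big\ra_H .$$
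Subtract this from $D$. A term with $j>k$ equals $(b_j-\rho/\theta)E_j\|\Pi_jw\|_H^2\le0$. For $j\le k$ we have $b_j-\rho\le C\alpha\ep$ and $E_j\le2nk$. Hence
\begin{equation}\label{upper}
D-\int V|\nabla w|^2\le C\alpha\ep\big(I+\sqrt{nkI}\big).
\end{equation}
On the other hand, \eqref{gap2} applied to each $\nabla_iw$ gives
\begin{equation}\label{lower}
D-\int V|\nabla w|^2\ge c\alpha I-C\alpha\Big|\int g\nabla w\Big|^2 .
\end{equation}

Here $\int g\nabla w=q^{-1}\int\nabla G=\gamma\int(G-F)\xi$, and $\|\sqrt G-\sqrt F\|_2\le C\ep$. From $\int e^{n\xi_\omega^2/4}\le\sqrt2$ and $xy\le x\log x+e^y$ we get $n\int F\xi_\omega^2\le CL$. Multiplying $\Delta\xi_\omega^2=2-2(n+1)\xi_\omega^2$ by $G$, integrating by parts and using Young's inequality, we get
$$n^2\int G\xi_\omega^2\le2n\,m(g)+4\int|\nabla\sqrt G|^2\le C(n+I),$$
because $4|\nabla\sqrt G|^2=q^2V|\nabla w|^2$ and $\int V|\nabla w|^2\le CD$. By the Cauchy--Schwarz inequality, $|\int g\nabla w|^2\le C\ep^2(nL+I)$. For small $\ep$, \eqref{upper} and \eqref{lower} now give $I\le C\ep^2nk\le C\ep nL$. Since $E_j\ge nj$,
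$$\|\Pi_{>j}v\|_H\le C\ep+C\Big(\frac{\ep L}{j+1}\Big)^{1/2}\qquad\text{for all }j\ge0 .$$
Take $j=\lfloor\sqrt\ep L\rfloor$. Lemma \ref{level}(c) gives $L\le C(1+\sqrt\ep L)$, so $L\le C$. Then $j=0$ gives $\|\Pi_{>0}v\|_H\le C\sqrt\ep$, which is at most $\ep'$ for small $\ep$.
\end{proof}

\begin{lemma}\label{bounded}
For all $\tau,\ep'>0$ and every $n$ there is $\delta=\delta(\kappa,M,\tau,\ep',n)>0$ such that every $\delta$-regular, $\tau$-connected $f$ satisfies $\|\Pi_{>0}Kf\|_H\le\ep'$.
\end{lemma}

\begin{proof}
Here constants may depend on $\tau$ and $n$, but not on $s$. For fixed $\xi$, the distance $\varrho=|\xi-\xi'|$ has density proportional to $\varrho^{n-1}(1-\varrho^2/4)^{n/2-1}$. Hence $k_{n,s}\asymp\alpha$. For $\ep\le1$ we also get $\int_{\{\varrho<\ep\}}K=(b+O(\alpha))\ep^{2s}$ with $b$ independent of $\ep$, and $K1=1$ forces $b\le1+C\alpha$. Therefore
\begin{equation}\label{kernel}
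\int_{\{\varrho<\ep\}}K(\xi,\cdot)\le(1+C\alpha)\ep^{2s},\qquad\|K(\xi,\cdot)\mathbf 1_{\{\varrho\ge\ep\}}\|_q\le C\alpha\ep^{-\gamma}.
\end{equation}

\emph{Step 1: $\int F^2\le C$.} The kernel $\varrho^{1-2\gamma}$ is bounded in $L^{1/(1-\alpha)}$. By \eqref{poinc} and Young's convolution inequality, for $0<\ep\le1$,
$$c\alpha\le\sum_i\E_f(\xi_i)\le C\alpha\iint\varrho^{2-2\gamma}f(\xi)f(\xi')\le C\alpha\big(\ep+\ep^{-n}\|f\|_1^2\big).$$
So $\|f\|_1\ge c$. As $\int_{\{f>A\}}f\le MA^{-\rho}$, there is a constant $A\ge1$ with $\int_{\{f\le A\}}F\ge c$.

For $t\ge1$ let $\chi_t=\min\{1,t/f\}$. Taking $\ep=t^{-1/\beta}$ in \eqref{kernel} gives $K(\chi_tf)\le(1+C\alpha)t^\rho$. Consequently
\begin{align*}
\E_f(\chi_t)=-\E_f(\chi_t,1-\chi_t)&\le\int_{\{f>t\}}F\big((1+C\alpha)\chi_t^\rho-e^{-\alpha}\chi_t\big)\\
&\le C\alpha\int_{\{f>t\}}F\,(t/f)^{\rho/2},
\end{align*}
and so $\int_1^\infty\E_f(\chi_t)\,dt/t\le C\alpha$. But for $A\le t\le2^{L/r-1}$ we have $\chi_t=1$ on $\{f\le A\}$ and $\chi_t\le1/2$ on $\{F>2^L\}$. For these $t$, \eqref{poinc} and Lemma \ref{level}(a) give $\E_f(\chi_t)\ge c\alpha$. Hence $L\le C$, and Lemma \ref{level}(a) yields $\int F^2\le C$.

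\emph{Step 2: moving spheres.} Fix $\omega\in\Sn$ and let $\Sigma=\{\xi_\omega>0\}$. A bar denotes reflection in $\partial\Sigma$. Let $\Phi_t$ be the conformal flow of $\nabla\xi_\omega$, and put $f_t=J_{\Phi_t}^{1/r}f\circ\Phi_t$, $F_t=f_t^r$,
$$h=(f_t-\bar f_t)\mathbf 1_\Sigma,\qquad a_\pm(t)=\int h_\pm\xi_\omega,\qquad\psi=h_+/f_t .$$
On $\Sigma$ we have $f_t^\rho-\bar f_t^\rho=K_\Sigma h$, up to an error of $L^q$ norm at most $2\alpha\delta$, where
$$K(\xi,\xi')\ge K_\Sigma(\xi,\xi'):=K(\xi,\xi')-K(\xi,\bar\xi')\ge c\alpha\,\xi_\omega\xi'_\omega .$$
Test with $h_+$, and use \eqref{nash} and $f_t^\rho-\bar f_t^\rho\ge\rho\psi f_t^\rho$ on $\{h>0\}$. This gives, for all $t$,
$$\|\psi\|_{L^2(F_t)}^2+a_+a_-\le C\|\psi\|_{L^1(F_t)}^2+C\delta^2 .$$
By Step 1 there is a constant $t_0$ such that $\int_\Sigma F_{t_0}$ is small enough for the first term on the right to be absorbed. As $a_+\le\|h_+\|_r\le C\|\psi\|_{L^2(F_t)}$, we get $a_+(t_0)\le C_1\delta$. By symmetry we may also assume $a_-(-t_0)\le C_1\delta$.

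For $|t|\le t_0$ we have $\int F_t^2\le C$. So the set $\{|\xi_\omega|<\ep\}\cup\{f_t>1/\ep\}$ has $F_t$-measure at most $C\sqrt\ep$, and
$$\|\psi\|_{L^1(F_t)}\le C\ep^{1/4}\|\psi\|_{L^2(F_t)}+\ep^{-2}a_+ .$$
Fixing $\ep$ small, and arguing in the same way for $h_-$, we arrive at
\begin{equation}\label{move}
\|h_\pm\|_r^2+a_+a_-\le C(a_\pm^2+\delta^2)\qquad(|t|\le t_0).
\end{equation}
Either $a_+(-t_0)\le C_1\delta$, or by continuity $a_+(t)=C_1\delta$ for some $|t|\le t_0$, and then $a_-(t)\le C\delta$ by \eqref{move}. In both cases \eqref{move} provides $|t|\le t_0$ with $\|f_t-\bar f_t\|_r\le C\delta$. For this $t$,
$$\int F\,\xi_\omega\circ\Phi_{-2t}=-\int\bar F_t\,\xi_\omega\circ\Phi_t=-\int F\xi_\omega+O(\delta)=O(\delta).$$
The function $t'\mapsto\int F\,\xi_\omega\circ\Phi_{t'}$ vanishes at $0$. Its derivative $\int F(1-\xi_\omega^2\circ\Phi_{t'})$ is at least $c$ for $|t'|\le2t_0$, by Step 1. Hence $|t|\le C\delta$.

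\emph{Step 3.} Testing with spherical harmonics gives $\|\Pi_j(f_t-f)\|_2\le C_j|t|$. So $\|\Pi_j(f-\bar f)\|_2\le C_j\delta$ for every reflection. Each element of $O(n+1)$ is a product of at most $n+1$ reflections, and averaging over $O(n+1)$ gives $\|\Pi_jf\|_2\le C_j\delta$ for $j\ge1$. By \eqref{eig}, \eqref{tail} and Step 1,
$$\|\Pi_{>0}Kf\|_H\le C_k\delta+\frac C{\log k}\qquad(k\ge2).$$
We choose first $k$ and then $\delta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{struwe}]
Since $m(f)=\|Kf\|_H^2+O(\delta)$ and $\|\sum U_i\|_H^2=\nu+\sum_{i\ne j}Q_{ij}$, it suffices to prove the first two inequalities.

Suppose first that $m(f)\ge3/4$ and that $f$ is $\tau$-connected for a given $\tau$. Apply Lemma \ref{reg}(b), and then a conformal map which moves the centre of mass of $F$ to the origin; such a map exists for every $F\in L^1$ with $\int F\ne0$ by Hersch's argument \cite[Lemma B.1]{FL}. After changing constants we may assume that $f$ is $\delta$-regular and $\tau/2$-connected. Let $a=\int f$. Given $\ep'$, Lemmas \ref{large} and \ref{bounded} show that $\|f^\rho-a\|_q\le2\ep'$ if $\delta\le\delta(\kappa,M,\tau,\ep')$. In particular $a\asymp1$. The function $\Xi(t)=(t^p-t)/\alpha$ satisfies
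$$\Big|\int\Xi(f^\rho)\Big|\le\delta,\qquad|\Xi(t)-\Xi(a)|\le C\big(|t-a|+|t-a|^q\big)\quad(t\ge0),$$
and $|\Xi(a)|\ge c|a-1|$. Thus $\|f-1\|_r\le C(\ep'+\delta)$, which is the claim with $\nu=1$.

For general $f$ we use induction on the bound for the energy, in steps of $1/4$. If $m(f)\le3/4$, then \eqref{small} gives the claim with $\nu=0$. Assume the lemma for $M-1/4$, and choose $\tau$ small in terms of $\ep$ and $\delta(\kappa,M-1/4,\ep/3)$. The case of $\tau$-connected $f$ has been treated. Otherwise Lemma \ref{split} splits some $g$ with $\|g-f\|_r\le\tau$ into $g_1+g_2$, where $m(g_i)\le M-1/4$ and $\delta(g_i)\le C\tau^c$. We apply the induction hypothesis to $g_1$ and $g_2$ and add the two decompositions.
\end{proof}

\section{Proof of the main Theorems}

We begin with local stability. For bubbles $U_1,\dots,U_\nu$ write $\sigma=\sum U_i$ and $Q=\max_{i\ne j}Q_{ij}$, with $Q=0$ if $\nu=1$.

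\begin{lemma}\label{local}
Let $f\ge0$ and $1\le\nu\le M+1$. Suppose that $\delta(f)+\|Kf-\sigma\|_H+Q\le\ep\le c$ for some $\nu$ bubbles. Then the bubbles can be chosen so that $Q\le C\ep$ and
$$\|f^\rho-\sigma\|_q+\Big\|f-\sum U_i^p\Big\|_r\le C\zeta,\qquad\zeta:=\delta(f)+\frac1\alpha\Big\|\sigma^p-\sum U_i^p\Big\|_r .$$
\end{lemma}

\begin{proof}
Choose the bubbles to minimize $\|Kf-\sigma\|_H$. The minimum is attained: if some $U_i$ tended weakly to zero along a minimizing sequence, we would have $\la\sigma-Kf,U_i\ra_H\ge1-o(1)$. At the minimum $\|\sigma\|_H^2\le\nu+C\ep$, so $Q\le C\ep$. Let $w=f^\rho-\sigma$ and $V=\int_0^1(\sigma+tw)^{p-1}dt$. Then $\|w\|_q\le\ep$ and $f-\sigma^p=pVw$. Hence
\begin{equation}\label{lin}
w-pK(Vw)=\alpha z,\qquad\|z\|_q\le\zeta .
\end{equation}
Put $\bar u=\max\{f^\rho,\sigma\}$, $h=Vw$ and $\psi=h/\bar u^p$. As $V\le\bar u^{p-1}$, we have $\|\psi\|_{L^2(\bar u^q)}^2\le\la h,w\ra$. Test \eqref{lin} with $h$ and use \eqref{nash} for the function $\bar u^p$. This gives
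$$\|\psi\|_{L^2(\bar u^q)}\le C\|\psi\|_{L^1(\bar u^q)}+C\zeta\le C\int\bar u^p|w|+C\zeta .$$
Moreover $\|w\|_q\le p\|h\|_r+\zeta\le C\|\psi\|_{L^2(\bar u^q)}+\zeta$ and $\bar u^p\le C\sum U_i^p+C|w|^p$. Absorbing $\|w\|_q^q$, we obtain
\begin{equation}\label{weak}
\|w\|_q\le C\sum_i\int U_i^p|w|+C\zeta .
\end{equation}

Fix $i$ and apply a conformal map so that $U_i=1$. Minimality gives $\Pi_1(Kf-\sigma)=0$, so $\|\Pi_1w\|_2\le\zeta$. Let $X=\sigma-1+|w|$. Then $\|X\|_1\le C\ep$, $\|X\|_q\le C$ and $1-t\min\{1,X\}\le\sigma+tw\le1+X$. It follows that
$$|V-1|\le C\alpha\big(X^{1/2}+X^{p-1/2}\big).$$
By interpolation, $\|V-1\|_b\le C\alpha\ep^c$ for $b=q/(p-1/4)$. Let $a$ be the exponent dual to $4q$, so that $1/a=1/b+1/q$. By \eqref{lin}, $y=w-pKw$ satisfies
$$\|y\|_a\le C\alpha\big(\ep^c\|w\|_q+\zeta\big).$$
By Lemma \ref{hyper} and duality, $\|K^{j_0}y\|_2\le\|y\|_a$, where $j_0\le C/\alpha$. Since $|1-p\lambda_k|\ge c\alpha$ for $k\ne1$, we get $\|K^{j_0}w\|_2\le\zeta+C\|y\|_a/\alpha$. Finally $w=(pK)^{j_0}w+\sum_{j<j_0}(pK)^jy$ and $p^{j_0}\le C$. Therefore
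$$\int U_i^p|w|=\|w\|_1\le C\ep^c\|w\|_q+C\zeta .$$
With \eqref{weak} this gives $\|w\|_q\le C\zeta$. The bound for $f-\sum U_i^p$ follows.
\end{proof}

\begin{lemma}\label{inter}
In Lemma \ref{local}, if $\ep$ is small enough, then $Q\le C\delta(f)$ and $\zeta\le C\delta(f)^{1/2}$.
\end{lemma}

\begin{proof}
We may assume $\nu\ge2$. Write $\delta=\delta(f)$, $u=f^\rho$ and $w=u-\sigma$. Below, $o(\cdot)$ refers to $Q\to0$ and is uniform in $n$ and $s$. At a point where $U_i$ is the largest bubble,
$$0\le\sigma^p-\sum U_j^p\le C\alpha U_i^p\sum_{j\ne i}\frac{U_j}{U_i}\Big(1+\log\frac{U_i}{U_j}\Big).$$
Raise this to the power $r=1+\rho$ and apply Lemma \ref{two} with $U_i=1$. We obtain
\begin{equation}\label{zeta}
\|w\|_q\le C\zeta,\qquad\zeta\le\delta+o(Q^{1/2}).
\end{equation}
It remains to bound $Q$. Define
$$N(t)=\alpha^{-1}\big((1+t)^p-1-pt\big)\ge0\qquad(t\ge-1).$$
From $N''\asymp(1+t)^{p-2}$ we get $N(t)\asymp t^2$ for $|t|\le1$, and $ct^p\le N(t)\le Ct^{p+1/2}$ for $t\ge1$. Also $N$ is increasing on $[0,\infty)$, with $N(2t)\le CN(t)$ there.

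By \eqref{bubble}, bubbles correspond to points of the hyperbolic space of dimension $n+1$. The pair $(T,\omega)$ gives polar coordinates about the bubble $1$, and conformal maps act by isometries. Let $T_{ij}$ be the distance between $U_i$ and $U_j$. Put $\I_{ij}=\int U_i^qN(U_j/U_i)$, which depends only on $T_{ij}$, and $\I=\max_{i\ne j}\I_{ij}$. By Lemma \ref{two} and the Cauchy--Schwarz inequality,
$$cQ_{ij}\le\I_{ij}\le CQ_{ij}^{1/2}.$$

\emph{Choice of a bubble and a direction.} Let $\vartheta>0$ be a small constant, to be fixed at the end. There is $0\le l\le\nu^2$ such that no $\I_{ij}$ lies in $(\vartheta\I_*,\I_*)$, where $\I_*=\vartheta^l\I$. Call $i$ and $j$ neighbours if $\I_{ij}\ge\I_*$. If $Q$ is small in terms of $\vartheta$, neighbours satisfy $Q^3\le Q_{ij}\le Q$. By Lemma \ref{two}, all distances between neighbours are then comparable, and
$$\tanh(T_{ij}/2)\asymp\ell:=\min\big\{1,(n^{-1}\log(1/Q))^{1/2}\big\}\ge n^{-1/2},$$
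with constants independent of $\vartheta$.

Take a connected component of the graph of neighbours which has at least two vertices. Let $U_i,U_{i'}$ be two of its points at maximal distance $D$. Normalize $U_i=1$, let $\omega_j$ be the direction of $U_j$, and put $\omega=\omega_{i'}$. If $j$ is a neighbour of $i$, then $D\le CT_{ij}$, and nonpositive curvature gives
$$D^2\ge T_{i'j}^2\ge D^2+T_{ij}^2-2DT_{ij}\,\omega\cdot\omega_j .$$
Hence $\omega\cdot\omega_j\ge c$.

\emph{The projected equation.} As $pK\xi_\omega=\xi_\omega$,
$$\Big|\int N(u-1)\,\xi_\omega\Big|=\frac p\alpha\,|\la R,\xi_\omega\ra|\le\frac{C\delta}{\sqrt n}.$$
Let $Y$ be the function $\xi_\omega/\ell$ truncated at the levels $\pm A$, where $A\ge1$. If $\ell=1$, then $Y=\xi_\omega$. Otherwise the bound $|\{|\xi_\omega|>t\}|\le2e^{-nt^2/2}$ shows that $\|Y-\xi_\omega/\ell\|_{2q}\le CQ^2$ for a suitable constant $A$. Since $N(u-1)$ is bounded in the dual space $L^{q/(p+1/2)}$,
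\begin{equation}\label{force}
\int N(u-1)Y\le C\delta+CQ^2 .
\end{equation}

Let $j$ be a neighbour of $i$, and let $\omega'$ be the component of $\omega$ orthogonal to $\omega_j$. On $\{U_j>1\}$ we have $\xi\cdot\omega_j>\tanh(T_{ij}/2)$, so $\xi_\omega\ge c\ell+\xi\cdot\omega'$. On each level set of $U_j$ in this region, the mean of $(\xi\cdot\omega')^2$ is at most $n^{-1}\cosh^{-2}(T_{ij}/2)$. This is $o(\ell^2)$, because $n\sinh^2(T_{ij}/2)\to\infty$. Also $\int_{\{U_j\le1\}}N(U_j)=o(Q_{ij})$ by Lemma \ref{two}. By Chebyshev's inequality,
$$\int_{\{Y<c\}}N(U_j)=o(\I_{ij}).$$

Now $u-1=\sum_{j\ne i}U_j+w$, so for every $j\ne i$
$$cN(U_j)-CN(|w|)\le N(u-1)\le C\sum_{j'\ne i}N(U_{j'})+CN(|w|).$$
By \eqref{zeta}, $\int N(|w|)\le C\delta^2+o(Q)$. Where $Y>0$ we use the lower bound, with $j$ a neighbour of $i$. Where $Y<0$ we use the upper bound. This gives
$$\int N(u-1)Y\ge c\I_*-C\vartheta\I_*-o(\I)-C\delta^2 .$$
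Fix $\vartheta$ small, and then take $\ep$ small. Comparing with \eqref{force}, we get $Q\le C\I\le C\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
On the sphere the claim is that $\inf\|f\pm U^p\|_r\le C\delta(f)$. The left side is at most $3$, so we may assume that $\delta(f)$ is smaller than any given constant. Changing the sign of $f$ if necessary, we have $m(f_-)\le1-\eta/2$. By Lemma \ref{reg}(a) we may then assume $f\ge0$, with $\eta$ replaced by $\eta/2$. The bounds on the energy force $\nu=1$ in Lemma \ref{struwe}. Lemma \ref{local} applies with $\zeta=\delta(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{many}]
If $\delta(f)\ge c$, take $\nu=0$. Otherwise we may assume $f\ge0$ by Lemma \ref{reg}(a), and we apply Lemma \ref{struwe}. If $\nu=0$, use \eqref{small}. If $\nu\ge1$, Lemmas \ref{local} and \ref{inter} bound the distance and the interactions. The bound for $m(f)-\nu$ follows from $m(f)=\|Kf\|_H^2+O(\delta(f))$ and $\|\sigma\|_H^2=\nu+\sum_{i\ne j}Q_{ij}$.
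\end{proof}

\begin{proof}[Proof of Theorem \ref{sob}]
Let $u\in H$ correspond to $g$, and put $f=u^p$. The number $\delta=\alpha^{-1}S^{-n/4s}\Gamma$ equals $\alpha^{-1}\|u-Kf\|_H$, and again we may assume that it is small. We have
\begin{gather*}
\delta(f)\le\delta,\qquad\big|m(f)-\|u\|_H^2\big|\le\delta\|u\|_H,\\
\Big\|u\pm\sum U_i\Big\|_H\le\delta+\Big\|f\pm\sum U_i^p\Big\|_r .
\end{gather*}
It remains to apply Theorems \ref{one} and \ref{many} to $f$.
\end{proof}

\begin{remark}\label{ekeland}
To deduce Theorem A, let $\mathcal D(u)=\|u\|_H^2-\|u\|_q^2$. Suppose $\|u\|_H=1$ and $\mathcal D(u)\le\alpha t^2$ with $t>0$ small. Ekeland's variational principle gives $w$ with $\|w-u\|_H\le t$, $\mathcal D(w)\le\alpha t^2$ and $\|\mathcal D'(w)\|\le\alpha t$. Then $v=w/\|w\|_q$ satisfies $\|v-Kv^p\|_H\le C\alpha t$, and $\|v\|_H$ is close to $1$. By Theorem \ref{sob}{\rm(i)}, $u$ is within $Ct$ of a multiple of a bubble.
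\end{remark}

\begin{proof}[Proof of Corollary \ref{gauss}]
Take $s=1$, so that $K^{-1}=1-\frac4{n(n-2)}\Delta_{\Sn}$. Put $u_n(\xi)=u(x)$ with $x=\sqrt n(\xi_1,\dots,\xi_d)$. As $n\to\infty$, the law of $x$ tends to $\mu$, $\|u_n\|_H\to\|u\|_{L^2(\mu)}$, and
$$\frac n4\big(K^{-1}u_n-u_n^p\big)\to\mathcal R:=-\Delta u+x\cdot\nabla u-u\log|u|\qquad\text{uniformly in }x .$$
Theorem \ref{sob}(i) gives bubbles $U_n$, with parameters $(T_n,\omega_n)$, such that
$$\|u\|_{L^2(\mu)}^2+1-2|\la u_n,U_n^p\ra|\le C\|\mathcal R\|^2_{L^2(\mu)}+o(1).$$
Pass to a subsequence. If $nT_n^2\to\infty$, then $\la u_n,U_n^p\ra\to0$ by Lemma \ref{two}. Otherwise, after rotating the last $n+1-d$ coordinates, $\frac12\sqrt n\,T_n\omega_n\to(a,a')\in\R^d\times\R$. Then $U_n^p$ is bounded in $L^2$ and tends locally uniformly to $e^{a\cdot x+a'x'-|a|^2-a'^2}$, where $x'=\sqrt n\,\xi_{d+1}$. Integration in $x'$ gives the factor $e^{-a'^2/2}\le1$. In both cases
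$$\limsup|\la u_n,U_n^p\ra|\le\sup_{a\in\R^d}\Big|\int ue^{a\cdot x-|a|^2}d\mu\Big| .$$
The corollary follows, since $e^{a\cdot x-|a|^2}$ has norm one in $L^2(\mu)$.
\end{proof}

\section{Appendix}

We prove here the three lemmas quoted above.

\begin{lemma}\label{hyper}
For $t\ge0$ and $t'=(1+\alpha/60)t$ we have $\|Kh\|_{q(1+t')}\le\|h\|_{r(1+t)}$. There is an integer $j_0\le C/\alpha$ with $\|K^{j_0}h\|_{4q}\le\|h\|_2$.
\end{lemma}

\begin{proof}
By Frullani's formula,
$$\log\frac1{\lambda_k}=\int_0^\infty(1-e^{-kx})\,\frac{e^{-\gamma x}-e^{-\beta x}}{x(1-e^{-x})}\,dx .$$
So $(K^t)_{t\ge0}$ is subordinate to the Poisson semigroup, and is a symmetric Markov semigroup. We have $\|K^{1/2}h\|_q\le\|h\|_2$. By Jensen's inequality, $K^{1/2}$ is therefore a contraction from $L^a$ to $L^{aq/2}$ for every $a\ge2$. As $q/2\ge e^\alpha$, the second claim follows.

Differentiating $\|w\|_q^2\le\|w\|_H^2$ at $s=0$ gives Beckner's inequality \cite{Be}. Together with \eqref{eig} it reads
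$$\int w^2\log\frac{w^2}{\|w\|_2^2}\le\sum_k\sum_{j<k}\frac n{n/2+j}\|\Pi_kw\|_2^2\le\frac1\alpha\la w,(-\log K)w\ra .$$
By Gross's theorem (\cite{Gr}, \cite[Theorem 6.1.14]{DS}), $K^t$ is a contraction from $L^a$ to $L^{1+(a-1)e^{4\alpha t}}$ for $a>1$. For $a\ge4$, $K^{1/2}$ thus maps $L^a$ contractively to $L^{a(1+3\alpha/2)}$. Composing the two bounds for $K^{1/2}$, we find
$$\|Kh\|_{qb(1+\alpha/4)}\le\|h\|_{rb}\qquad(b\ge4).$$
This proves the first claim for $t\ge3$. For $0\le t\le3$ we interpolate between $b=4$ and $\|Kh\|_q\le\|h\|_r$ by the Riesz--Thorin theorem. The interpolation parameter is $\vartheta=\frac{4t}{3(1+t)}\ge t/3$, and the target exponent $qb'$ satisfies
$$b'-(1+t)\ge\frac1{1+t}-\frac1{b'}=\frac\vartheta4\cdot\frac\alpha{4+\alpha}\ge\frac{\alpha t}{60}.$$
This completes the proof.
\end{proof}

The first identity in the next lemma is the computation of Frank and Lieb \cite{FL}.

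\begin{lemma}\label{harm}
Let $\gamma>1$. Then
\begin{align*}
\sum_i\la\xi_if,K(\xi_if)\ra&=\sum_k\Big(\rho+\frac{(1-\rho)E_k}{E_k+\beta(\gamma-1)}\Big)\lambda_k\|\Pi_kf\|_2^2,\\
\sum_i\|\nabla_iw\|_H^2&=\sum_{k\ge1}b_kE_k\|\Pi_kw\|_H^2,\qquad b_k=1-\frac{(1-\rho)\gamma\beta}{(k+\gamma)(k+\beta-1)} .
\end{align*}
\end{lemma}

\begin{proof}
Both quadratic forms are rotation invariant. By Schur's lemma it suffices to consider a spherical harmonic $Y$ of degree $k$ with $\|Y\|_2=1$. Regard $Y$ as a homogeneous harmonic polynomial. Then $\xi_iY=Y_i^++Y_i^-$, where $Y_i^\pm$ has degree $k\pm1$ and $Y_i^-=\partial_iY/(2k+n-1)$. Hence $\nabla_iY=-kY_i^++(k+n-1)Y_i^-$ and
$$\sum_i\|Y_i^-\|_2^2=\frac k{2k+n-1},\qquad\sum_i\|Y_i^+\|_2^2=\frac{k+n-1}{2k+n-1}.$$
The two left sides are therefore
$$\frac{(k+n-1)\lambda_{k+1}+k\lambda_{k-1}}{2k+n-1}\qquad\text{and}\qquad E_k\,\frac{k\lambda_{k+1}^{-1}+(k+n-1)\lambda_{k-1}^{-1}}{2k+n-1}.$$
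By \eqref{eig} they equal
$$\lambda_k\Big(1-\frac{2s(\gamma-1)}{(k+\beta)(k+\gamma-1)}\Big)\qquad\text{and}\qquad\frac{E_k}{\lambda_k}\Big(1-\frac{2s\gamma}{(k+\gamma)(k+\beta-1)}\Big).$$
Now use $2s=(1-\rho)\beta$ and $(k+\beta)(k+\gamma-1)=E_k+\beta(\gamma-1)$.
\end{proof}

\begin{lemma}\label{two}
Let $U$ be the bubble \eqref{bubble} with $T>0$, and let $Q=\int U=\int U^p$. Then
$$\cosh^{-\gamma}T\le Q\le2\cosh^{-\gamma}(T/2),\qquad\int_{\{U>1\}}U^p\ge\frac Q2 .$$
In particular $\log(1/Q)\asymp n\min\{T,T^2\}$ if $Q\le1/4$. Moreover, uniformly in $n$ and $s\le\kappa n/2$,
$$\int_{\{U\le1\}}U^{1+\rho/2}=o(Q)\qquad\text{as }Q\to0 .$$
\end{lemma}

\begin{proof}
The density of $\xi_\omega$ is proportional to $(1-\xi_\omega^2)^{n/2-1}$. A change of variables shows that $x=\log U$ has density $e^{-qx/2}h(x)$ on $|x|<\gamma T$, where
$$h(x)=h(0)\Big(1-\frac{\cosh(x/\gamma)-1}{\cosh T-1}\Big)^{n/2-1}.$$
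Since $h$ is even and $p\ge q/2$, we get $\int_{\{U>1\}}U^p\ge Q/2$ and $\int_{\{U<1\}}U^q=|\{U>1\}|$. The set $\{U>1\}$ is the cap $\{\xi_\omega>\tanh(T/2)\}$, whose measure is at most $\cosh^{-n}(T/2)$. H\"older's inequality on the cap and on its complement gives the upper bound for $Q$. The lower bound is Jensen's inequality.

As $Q\to0$ we have $nT^2\ge c\log(1/Q)\to\infty$. For $|x|\le A$,
$$n\,\frac{\cosh(x/\gamma)-1}{\cosh T-1}\le\frac{C_A}{nT^2}.$$
So $h/h(0)\to1$ locally uniformly, at a rate independent of $n$ and $s$. Since $Q\ge\int_{x<0}h\,dx$, it follows that $h(0)=o(Q)$. Hence $|\{e^{-A}\le U\le1\}|=o(Q)$ for each fixed $A$. The region $\{U<e^{-A}\}$ contributes at most $e^{-A\rho/2}Q$ to the last integral in the lemma, and $A$ is arbitrary.
\end{proof}

\end{document}
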